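\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mb}{\bar\mu}
\newcommand{\eps}{\epsilon}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Levine's factorization of the Conway polynomial]{A short proof, and a correction, of Levine's factorization of the Conway polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
When the components of a link $L$ are fused by bands into a knot $K$, the bands present $L$ as the closure of a string link $S$. Levine \cite{Lev} discovered that the quotient of Conway polynomials $\nabla_L/\nabla_K$ is governed by the Milnor $\mb$-invariants of $S$, and gave a determinant formula for it. We will derive such a formula from one short lemma about linking numbers.

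The statement needs a repair. The $\mb$-invariants of a string link depend on a choice of meridians, and in \cite{Lev} these are the canonical ones, lying in one end of the cylinder. \emph{With that choice the formula is true for one or two strings but already false for three}, so it cannot be proved as printed. Two pure braids which violate it are given in Section \ref{sec.ex}. We will show that the formula holds unchanged, for every string link, if the meridians are joined to the base point along $K$. The same argument gives the exact formula for the canonical meridians.

\subsection{Statement of results}
Let $S$ be a string link with $m$ strings, closure $L_S$ and knot closure $K_S$. The definitions are in Section \ref{sec.pre}. Given a system of meridians, and hence $\mb$-invariants, put
\begin{equation}\label{eq.Gamma}
\lambda_{ij}=\sum_{r\ge0}\ \sum_{i_1,\dots,i_r}\mb_{i_1,\dots,i_r,j,i}(S)\,u^{r+1},
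\qquad
\Gamma_S=(1+u)^{e/2}\det(\lambda_{ij})_{1\le i,j\le m-1},
\end{equation}
where $e=0$ for odd $m$ and $e=1$ for even $m$. Throughout, $z=u/\sqrt{1+u}$.

\begin{thm}\label{th.1}
If the $\mb$-invariants are taken with respect to the meridians $\nu_1,\dots,\nu_m$ of \eqref{eq.nu}, whose stems follow $K_S$, then
$$\nabla_{L_S}(z)=\nabla_{K_S}(z)\,\Gamma_S .$$
\end{thm}

\begin{thm}\label{th.2}
If they are taken with respect to the canonical meridians $\mu_1,\dots,\mu_m$, then
$$\nabla_{L_S}(z)=\nabla_{K_S}(z)\,\Gamma_S/D_S,$$
where $D_S$ is the power series with constant term $1$ given by
$$D_S=\det\bigl(\delta_{ij}+(-1)^i(\lambda_{i+2,j}+\lambda_{i+4,j}+\cdots)\bigr)_{1\le i,j\le m-1}.$$
\end{thm}

Here and below, terms with an index greater than $m$ are omitted. For $m\le2$ we have $\nu_i=\mu_i$ and $D_S=1$, and both theorems coincide with \cite[Theorem 1]{Lev}. In general, the identity printed there holds exactly when $D_S=1$ or $\nabla_{L_S}=0$. Levine's conclusion that the canonical $\mb$-invariants determine $\nabla_{L_S}/\nabla_{K_S}$ is unaffected, and so is his formula for the leading coefficient.

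\begin{cor}\label{cor.1}
Suppose that the canonical $\mb$-invariants of $S$ with fewer than $k$ indices vanish, where $k\ge 2$. Set $a_{ij}=\sum_{i_1,\dots,i_{k-2}}\mb_{i_1,\dots,i_{k-2},j,i}(S)$. Then
$$\nabla_{L_S}(z)=\det(a_{ij})_{1\le i,j\le m-1}\ z^{(k-1)(m-1)}+\text{higher terms}.$$
\end{cor}
For the history of this corollary, which includes work of Traldi, and for an approach by finite type invariants, see \cite{MV}.

Two other expressions for the quotient are close to ours. Kirk, Livingston and Wang \cite[Section 6]{KLW} compare the Alexander polynomials of a link closure and a knot closure through a ratio of two Burau determinants, whose denominator is the counterpart of $D_S$. They do not express this ratio by $\mb$-invariants. Tsukamoto and Yasuhara \cite{TY} quote Levine's formula and prove a different one, by linking pairings in the infinite cyclic cover of the knot complement.

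\subsection{Outline of proof}
From \cite{Lev} we take the idea of adding the bands to a Seifert surface $W$ for $K_S$, to get a Seifert surface $V$ for $L_S$, and of making the matrix which computes $\nabla_{L_S}$ block triangular. Levine does this by row reduction. He must then recognize the $\mb$-invariants in the result, which takes a presentation of the localized homology of an infinite cyclic cover and an S-equivalence argument.

We let the Magnus expansion supply the reduction. Each column of $(\lambda_{ij})$ comes from a derivation, in the sense of Fox \cite{Fox}, of the group of $S$. On loops which miss $V$, a derivation is the linking number with a class $\xi$ in the homology of $V$, and $\xi$ is automatically orthogonal to $H_1(W)$. Using these classes as columns gives the block triangular form at once, with no covering space, module presentation or change of Seifert surface. Derivations are also the main tool of \cite{KLW}, and their use here is in the spirit of the work of Burde \cite{Bur} and de Rham \cite{dR} on affine representations of knot groups.

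Sections \ref{sec.pre} and \ref{sec.con} fix the definitions, Section \ref{sec.proof} contains the proof, and Section \ref{sec.ex} contains the counterexamples.

\section{Preliminaries}\label{sec.pre}
\subsection{String links and their closures}
Picture $Q=I\times D^2\subset S^3$ as a box with bottom face $0\times D^2$, and place points $p_1,\dots,p_m$ from left to right across the middle of $D^2$. A string link $S$ consists of disjoint proper arcs $S_i\subset Q$ joining $(0,p_i)$ and $(1,p_i)$. Put $\eps_i=(-1)^{i+1}$. As in \cite{Lev}, $S_i$ is oriented upward if $\eps_i=1$ and downward otherwise.

Let $A_i\subset\partial Q$ run from $(0,p_i)$ straight to the front face, up that face, and straight back to $(1,p_i)$. The \emph{closure} $L=L_S$ has components $L_i=S_i\cup A_i$. For $1\le k<m$ let $B_k$ be a rectangle in the front face, with its vertical sides on $A_k$ and $A_{k+1}$, such that $B_{k+1}$ lies lower than $B_k$. Replacing the vertical sides of these bands by their horizontal sides turns $L$ into the \emph{knot closure} $K=K_S$.

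\subsection{Meridians and longitudes}
Let $X=Q-S$, and let $H\subset X$ be the open half of $\partial Q$ in front of the endpoints of $S$. Take a base point $*\in H$ on the edge of the bottom face, to the left of $A_1$, and put $\pi=\pi_1(X,*)$. Since $H$ is contractible, any path in $X$ with both ends in $H$ defines an element of $\pi$. Paths are composed from left to right. For $g\in\pi$, let $|g|$ be the total linking number with $L$ of a representative pushed into the interior of $Q$.

Let $w_k$ be the path in the bottom face which leaves $H$ to the left of $A_1$, passes behind $p_1,\dots,p_k$, and re-enters $H$ just to the right of $A_k$. Let $w_k'$ be its copy in the top face, and put $w_0=w_0'=1$. The \emph{canonical meridians} $\mu_i$, and their copies $\mu_i'$ in the top face, are given by
$$w_k=\mu_1^{-1}\mu_2\cdots\mu_k^{-\eps_k},\qquad w_k'=(\mu_1')^{-1}\mu_2'\cdots(\mu_k')^{-\eps_k}.$$
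Thus $|\mu_i|=|\mu_i'|=1$. The \emph{longitude} $\lambda_i$ is the oriented parallel of $S_i$ with ends in $H$ and $|\lambda_i|=0$. Run upward it becomes $\ell_i=\lambda_i^{\eps_i}$, and so $\mu_i'=\ell_i^{-1}\mu_i\ell_i$.

Our second system of meridians is
\begin{equation}\label{eq.nu}
\nu_i=h_i\mu_ih_i^{-1},\qquad\text{where}\quad h_m=h_{m-1}=1,\quad h_i=h_{i+2}\,\ell_{i+2}.
\end{equation}
The knot $K$ joins the bottom ends of $S_{m-1}$ and $S_m$ to each other, and it joins the top of $S_{i+2}$ to the bottom of $S_i$. So the stem $h_i$ reaches $S_i$ by running alongside $K$.

\subsection{Derivations and the $\mb$-invariants}
Let $x_1,\dots,x_m$ be conjugates of $\mu_1,\dots,\mu_m$. They form a basis of $H_1(\pi)$, and $H_2(\pi)=0$ because $H_2(X)=0$. By Stallings' theorem \cite{Sta}, a group homomorphism which is bijective on $H_1$ and surjective on $H_2$ is bijective on all lower central quotients. Hence $x_i\mapsto1+u_i$ determines a Magnus expansion $\theta$, a homomorphism from $\pi$ to the units of the power series ring in non-commuting variables $u_1,\dots,u_m$. By definition $\mb_{i_1,\dots,i_r,i}(S)$, \emph{with respect to the meridians $x_1,\dots,x_m$}, is the coefficient of $u_{i_1}\cdots u_{i_r}$ in $\theta(\lambda_i)$.

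Put $R=\mathbb Q[[u]]$, $t=1+u$ and $s=\sqrt t\in R$, so that $z=s-s^{-1}=u/s$. A \emph{derivation} is a map $d:\pi\to R$ such that
$$d(gh)=dg+t^{|g|}dh .$$
Write $\theta(g)=1+\sum_j\theta_j(g)u_j$, and let $d_jg$ be the result of setting every $u_i$ equal to $u$ in $\theta_j(g)$. This substitution takes $\theta(g)$ to $t^{|g|}$, and $\theta_j(gh)=\theta_j(g)+\theta(g)\theta_j(h)$. Therefore $d_j$ is a derivation, and by construction
\begin{equation}\label{eq.dj}
d_jx_i=\delta_{ij},\qquad u\,d_j\lambda_i=\lambda_{ij}.
\end{equation}

Any derivation satisfies $d(gh^{-1})=dg-dh$ when $|g|=|h|$. When $|g|=1$ and $|h|=0$, it satisfies $d(hgh^{-1})=dg-u\,dh$ and $d(g^{-1}hg)=t^{-1}dh$. Applying $d$ to the words above, we get
\begin{gather}
t\,dw_k=-\sum_{i\le k}\eps_i\,d\mu_i,\qquad t\,dw_k'=t\,dw_k-u\sum_{i\le k}d\lambda_i,\label{eq.dw}\\
d\nu_i=d\mu_i-\eps_iu\,(d\lambda_{i+2}+d\lambda_{i+4}+\cdots).\label{eq.dnu}
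\end{gather}

\section{The Conway polynomial}\label{sec.con}
Choose a connected Seifert surface $W\subset Q$ for $K$ which meets $\partial Q$ transversely, and only in $K\cap\partial Q$. (For instance, view $Q$ as a half-space, move the strings out from under $H$, and apply Seifert's algorithm with the discs hanging into the half-space.) Then $V=W\cup\bigcup B_k$ is a Seifert surface for $L$. The cycle $C_k=L_1+\dots+L_k$ runs algebraically $\pm1$ times over $B_k$ and zero times over the other bands. So its class lies in $H_1(W\cup B_k)$, and
$$H_1(V)=H_1(W)\oplus\Z C_1\oplus\dots\oplus\Z C_{m-1}.$$

Write $\alpha^\pm$ for the positive and negative push-offs of a cycle $\alpha$, and define an $R$-bilinear form on $H_1(V;R)$ by
$$\langle\alpha,\beta\rangle=s\lk(\alpha^+,\beta)-s^{-1}\lk(\alpha^-,\beta).$$
By definition, its determinant in an integral basis is $\nabla_L(z)$, and the determinant of its restriction to $H_1(W)$ is $\nabla_K(z)$. This is the sign convention of \cite{Lev}, in which the Hopf link of linking number $+1$ has polynomial $-z$.

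Two facts can be read from the orientation of $L$. First, along $A_1$ the negative side of $V$ is on the left. Second, the left edge of $B_k$ points down for odd $k$ and up for even $k$. So the side of $B_k$ which faces into $Q$ is the negative side for odd $k$ and the positive side for even $k$.

\section{The Seifert pairing and the $\mb$-invariants}\label{sec.proof}
\subsection{The class dual to a derivation}
\begin{lemma}\label{lem.key}
For every derivation $d$ there is a class $\xi\in H_1(V;R)$ such that
\begin{enumerate}
\item[(a)] $\langle\alpha,\xi\rangle=0$ for all $\alpha\in H_1(W)$;
\item[(b)] $\langle C_k,\xi\rangle=s^{\eps_k}\,u\,(d\lambda_1+\dots+d\lambda_k)$ for $1\le k<m$;
\item[(c)] the coefficient of $C_k$ in $\xi$ is $d\nu_k-d\nu_{k+1}$ for $1\le k<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=Q-V\subset X$. Loops $\gamma$ in $Y$ have $|\gamma|=0$, so $d$ induces a homomorphism $H_1(Y)\to R$. The set $T=V\cap\partial Q=\bigcup A_i\cup\bigcup B_k$ is a thickened tree. Thus $S^3-V$ is the union of $Y$ and a contractible set along the open disc $\partial Q-T$, and $H_1(Y)=H_1(S^3-V)$. By Alexander duality there is a class $\xi\in H_1(V;R)$ with
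$$\lk(\gamma,\xi)=t\,d\gamma\qquad\text{for every loop $\gamma$ in $Y$ based at $*$.}$$

(a) Fix a point $p\in A_1\cap H$ in the bottom face. Loops in $V-S$ based at $p$ also have total linking number zero, so $d$ induces a homomorphism $\phi$ from $H_1(V-S)=H_1(V)$ to $R$. Since $T-S$ is connected and lies in $H$, pushing $S_i$ slightly into $V$ turns $L_i$ into $\lambda_i$. Hence $\phi(L_i)=d\lambda_i$. As $L$ bounds $V$, it follows that
\begin{equation}\label{eq.sum}
d\lambda_1+\dots+d\lambda_m=0 .
\end{equation}

Let $W_-$ be the union of $W$ and the odd bands, and $W_+$ the union of $W$ and the even bands. A loop $\alpha$ in $W_\pm-S$, based at $p$, can be pushed to the $\pm$ side of $V$ without leaving $X$. This gives a loop $\alpha^\pm$ in $Y$, based at a point $p^\pm\in H$. The point $p^-$ is to the left of $A_1$ and is joined to $*$ within $H\cap Y$. The point $p^+$ is to the right of $A_1$ and is reached from $*$ within $Y$ by the path $w_1=\mu_1^{-1}$. With these stems, $\alpha^-=\alpha$ and $\alpha^+=\mu_1^{-1}\alpha\mu_1$ in $\pi$. Therefore
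\begin{equation}\label{eq.push}
\lk(\alpha^-,\xi)=t\,\phi(\alpha)\ \text{ on }H_1(W_-),\qquad
\lk(\alpha^+,\xi)=\phi(\alpha)\ \text{ on }H_1(W_+).
\end{equation}
On $H_1(W)$ both formulas apply, and $\langle\alpha,\xi\rangle=(s-s^{-1}t)\phi(\alpha)=0$.

(b) Since $C_k$ is carried by $\partial V$, its two push-offs are homologous in $S^3-V$. So $\langle C_k,\xi\rangle=z\lk(C_k^\pm,\xi)$ with either sign. By \eqref{eq.push} this is $zt\,\phi(C_k)=su\,\phi(C_k)$ for odd $k$, and $z\,\phi(C_k)=s^{-1}u\,\phi(C_k)$ for even $k$.

(c) Consider the following loop $\kappa$ around $B_k$. Follow $w_{k-1}$ and climb the front face just to the left of $A_k$. At the height of $B_k$, dip into $Q$, pass just behind $B_k$, and come out to the right of $A_{k+1}$. Climb to the top face, follow $w'_{k+1}$ backward, and descend to $*$ on the left of $A_1$. Because $B_{k-1}$ is higher than $B_k$ and $B_{k+1}$ is lower, $\kappa$ lies in $Y$. In $\pi$ it equals $w_{k-1}(w'_{k+1})^{-1}$.

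We can pull $\kappa$ through $B_k$ and out of $Q$ without meeting $W$, so it has linking number zero with $H_1(W)$. Its class in $H_1(X)$ is $\eps_k(\mu_k-\mu_{k+1})$, so $\lk(\kappa,C_l)=\eps_k\delta_{kl}$. The coefficient of $C_k$ in $\xi$ is therefore $\eps_k\lk(\kappa,\xi)=\eps_kt\,d\kappa$. Finally, \eqref{eq.dw}, \eqref{eq.sum} and \eqref{eq.dnu} give
$$t\,d\kappa=t\,dw_{k-1}-t\,dw'_{k+1}
=\eps_k(d\mu_k-d\mu_{k+1})-u\sum_{i\ge k+2}d\lambda_i
=\eps_k(d\nu_k-d\nu_{k+1}).$$
This proves (c).
\end{proof}

\subsection{Completion of the proofs}
Take any system of meridians $x_i$, and let $\xi_1,\dots,\xi_{m-1}$ be the classes which Lemma \ref{lem.key} assigns to $d_1,\dots,d_{m-1}$. Let $\{\alpha_r\}$ be a basis of $H_1(W)$. We compute in two ways the determinant of the matrix of $\langle\ ,\ \rangle$ with rows indexed by $\{\alpha_r,C_k\}$ and columns indexed by $\{\alpha_r,\xi_j\}$.

Expanding the $\xi_j$ in the basis $\{\alpha_r,C_k\}$ and using (c), we find that it is
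$$\nabla_L(z)\det(d_j\nu_k-d_j\nu_{k+1})_{k,j<m}.$$
On the other hand, the matrix is block triangular by (a). So, by (b) and \eqref{eq.dj}, its determinant is
$$\nabla_K(z)\det\bigl(s^{\eps_k}(\lambda_{1j}+\dots+\lambda_{kj})\bigr)_{k,j<m}.$$
Since $\eps_1+\dots+\eps_{m-1}=e$, row operations in these two expressions give
\begin{equation}\label{eq.main}
\nabla_L(z)\,\det(d_j\nu_i-d_j\nu_m)_{i,j<m}=\nabla_K(z)\,\Gamma_S .
\end{equation}

If $x_i=\nu_i$, the matrix on the left is the identity, and we have Theorem \ref{th.1}. If $x_i=\mu_i$, its determinant is $D_S$ by \eqref{eq.dj} and \eqref{eq.dnu}, and we have Theorem \ref{th.2}.

In Corollary \ref{cor.1} the hypothesis gives $\lambda_{ij}=a_{ij}u^{k-1}+\cdots$. The result follows because $\nabla_K$, $D_S$ and $s=u/z$ all have constant term $1$. \qed

\medskip
If the bands are stacked in the opposite order, only the loop $\kappa$ and the stems change. One takes $\kappa=w'_{k-1}w_{k+1}^{-1}$, $h_1=h_2=1$ and $h_i=h_{i-2}\ell_{i-2}$. Then again $t\,d\kappa=\eps_k(d\nu_k-d\nu_{k+1})$, so \eqref{eq.main} and Theorem \ref{th.1} still hold.

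\section{Examples}\label{sec.ex}
We now show that $D_S$ cannot be left out of Theorem \ref{th.2}. Take $m=3$ and the canonical meridians, so that
$$\Gamma_S=\lambda_{11}\lambda_{22}-\lambda_{12}\lambda_{21},\qquad D_S=1-\lambda_{31}.$$
For a pure braid, $\pi$ is free on the $\mu_i$, and $\ell_i$ is determined by $\mu_i'=\ell_i^{-1}\mu_i\ell_i$ and $|\ell_i|=0$.

\subsection{The full twist}
Let $S$ be the full twist for which $\mu_i'=w_3^{-1}\mu_iw_3$. Then $\ell_i=\mu_iw_3$, so
$$\lambda_1=\mu_2\mu_3^{-1},\qquad\lambda_2=\mu_3\mu_2^{-1}\mu_1\mu_2^{-1},\qquad\lambda_3=\mu_3\mu_1^{-1}\mu_2\mu_3^{-1},$$
and
$$(\lambda_{ij})=u\begin{pmatrix}0&1&-1\\1&-2&1\\-1&1&0\end{pmatrix},\qquad
\Gamma_S=-u^2=-z^2-z^3-\cdots .$$
The Conway polynomials of knots and of three-component links are even in $z$. Hence $\nabla_{L_S}=\nabla_K\Gamma_S$ fails for \emph{every} knot $K$, however the knot closure is drawn. Here $D_S=1+u$, and Theorem \ref{th.2} gives the quotient $-z^2$.

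\subsection{Two clasps}
Let $S$ consist of a full twist of strings $1,2$ below a full twist of strings $2,3$, each of linking number $+1$. Then $L_S$ is a connected sum of two Hopf links and $K_S$ is a trefoil, so
$$\nabla_{L_S}/\nabla_{K_S}=z^2/(1+z^2).$$
Put $a=\mu_1^{-1}\mu_2$ and $b=a^{-1}\mu_2a\mu_3^{-1}$. Then $\lambda_1=a$, $\lambda_2=(ab)^{-1}$ and $\lambda_3=b$. The first and third rows of $(\lambda_{ij})$ are $(-u/t,\ u/t,\ 0)$ and $(-z^2,\ u+z^2,\ -u)$, and the three rows add up to zero. Hence $\Gamma_S=z^2$ and $D_S=1+z^2$, in agreement with Theorem \ref{th.2}.

No change of signs or of powers of $t$ could remove this discrepancy. For a pure braid with its canonical meridians every $\lambda_{ij}$ is a Laurent polynomial in $t$, whereas $z^2/(1+z^2)$ is not.

\subsection{The step at issue in \cite{Lev}}
Section 6.1 of \cite{Lev} uses meridians with stems in $W$, and takes their linking numbers with $H_1(W)$ to be zero. Up to sign, these are the intersection numbers in $W$ of the stems with $H_1(W)$. They vanish for stems which follow $\partial W=K$, as in Theorem \ref{th.1}. They need not vanish once the stems are chosen to match the canonical ones, as is done later in that section.

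\end{document}
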